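\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Geodesic connectedness and the light cones of a spacetime.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\def\J{{\cal J}}
\def\sgn{\mathop{\rm sign}}

\begin{document}
\maketitle

\begin{abstract}
A converse of the Avez--Seifert theorem is proved. In a globally hyperbolic spacetime of dimension at least three, two distinct points are joined by a geodesic for all metrics with nearby light cones if and only if they are chronologically related. The proof drags every spacelike connecting geodesic to infinity along light rays. This answers in the negative, for every spatial topology in these dimensions, a question of S\'anchez on the geodesic connectedness of spacetimes without horizons. An explicit example shows that geodesic completeness does not change the answer.
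\end{abstract}

\section{Introduction}

By the theorem of Avez and Seifert \cite{Av,Se}, causally related points of a globally hyperbolic spacetime are joined by a causal geodesic. The hypotheses of this theorem involve nothing but the light cones. The known ways of joining the remaining pairs of points need more, and fall roughly into three groups:
\begin{itemize}
\item Symmetry. A globally hyperbolic spacetime with a complete timelike Killing field and a complete spacelike Cauchy hypersurface is geodesically connected \cite{CFS}. For a causal Killing field, the pairs which can be joined have recently been characterized in \cite{BC}.
\item Control of the geodesic flow. This may come from pseudoconvexity and disprisonment in the absence of conjugate points \cite{BP}, from convex functions \cite{AK}, or from properness of the exponential map \cite{CF}.
\item Variational methods on products $\R\times M_0$, under bounds on the metric coefficients and on their time derivatives \cite{BFM,GM,AM}.
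\end{itemize}
The Hopf--Rinow type theorem of \cite{HL} relates timelike completeness to compactness, and does not deal with spacelike geodesics.

There were reasons to expect that a causal hypothesis, together with completeness in the spatial directions, would be enough in general:
\begin{enumerate}
\item Flores and S\'anchez \cite{FS} proved that a multiwarped spacetime $-dt^2+\sum f_i^2(t)g_i$ with weakly convex fibers is geodesically connected if it has no horizons. This means that each point can be joined to each line $t\mapsto(t,x)$ by a future directed and by a past directed causal curve. No bound on the derivatives of the $f_i$ is needed.
\item The two classical counterexamples have a causal explanation: de Sitter spacetime has horizons, and anti-de Sitter spacetime is not globally hyperbolic.
\end{enumerate}
Indeed, S\'anchez had asked in 1997 \cite[Section 5, Question 2]{Sa} whether a spacetime $\R\times M_0$ must be geodesically connected if its slices are Cauchy hypersurfaces and it has no horizons (that is, its arrival time functions are finite).

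We show that the answer is negative, and that no other stable hypothesis on the cones can do better. All manifolds are connected and all metrics are smooth. Recall that the {\it fine $C^0$ topology} is generated by the conditions $|g'-g|<\varepsilon$, where $\varepsilon$ is a positive continuous function on $M$.

\begin{theorem}\label{t1}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $m\geq3$, and let $p\neq q$ be points of $M$. The following conditions are equivalent:

(i) $p$ and $q$ are chronologically related.

(ii) There is a fine $C^0$ neighborhood ${\cal U}$ of $g$ such that every metric conformal to a member of ${\cal U}$ has a geodesic joining $p$ and $q$.

When (i) fails, the metrics violating (ii) can be chosen globally hyperbolic and foliated by complete spacelike Cauchy hypersurfaces.
\end{theorem}

So, in dimension at least three, every nonempty class of globally hyperbolic metrics which is conformally invariant and fine $C^0$ open contains a metric which is not geodesically connected.

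The conformal factor is needed only to keep geodesics from being trapped. Call {\it escape function} a smooth function $L$ on the nonzero tangent vectors, positively homogeneous of degree zero, such that $L(c')$ has positive derivative along every nonconstant geodesic $c$. Minkowski spacetime has one, and so does some metric in each globally hyperbolic conformal class (Lemma \ref{l1}).

\begin{theorem}\label{t2}
Let $(M,g_0)$ be a globally hyperbolic spacetime of dimension $m\geq 3$ with an escape function, and let $E\subset M$ be a finite acausal set. Every fine $C^0$ neighborhood of $g_0$ contains a metric for which no nonconstant geodesic has both endpoints in $E$.
\end{theorem}

These metrics need not be geodesically complete. A separate and elementary example shows that completeness is no remedy.

\begin{theorem}\label{t3}
For $m\geq3$ and $0<\delta\leq1/12$, the analytic metric
\[
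\Big(1+2\delta\arctan\frac{uv}{\delta}+2\delta\arctan u\Big)\big(-2\,du\,dv+|dy|^2\big),\qquad (u,v,y)\in\R\times\R\times\R^{m-2},
\]
is geodesically complete, and no geodesic joins the origin to $(0,0,y_0)$ if $|y_0|=\pi$.
\end{theorem}

Section 2 sets up a class of metrics which is preserved by our perturbations. In Section 3 the connecting geodesics are put in general position. Section 4, the core of the paper, removes those contained in a given compact set. Theorems \ref{t1} and \ref{t2} follow in Section 5. Section 6 contains Theorem \ref{t3} and the applications.

We close this section with the idea behind Section 4. If $m\geq3$, a spacelike geodesic has lightlike normals. In the flat metric $-2\,du\,dv+|dy|^2$, the length of a curve in the hyperplane $u=0$ does not depend on its $v$ component. Hence an arc of geodesic can be dragged along a light ray, as far as we like, without changing its length. A perturbation of the metric proportional to $u$ turns the dragged curve into a geodesic.

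The difficulty is to cut this perturbation off without creating other connecting geodesics. We use a cutoff which depends slowly on $\log|u|$. Along any single geodesic it is almost constant, so that geodesic is dragged by some intermediate amount and then almost returned to its old course. The small errors which remain could still produce new solutions. They are dominated by a second term, a smoothing of $|u|$, whose sign is adapted to the Green function of the Jacobi operator. This term forces every connecting geodesic into the region where the cutoff equals $1$.

Some ingredients have well known sources. The freedom to slide along the generators of a totally geodesic null hypersurface is that of Penrose's cut and paste construction \cite{Pe,BO}. Logarithmic cutoffs of deformations are the tool of the local flexibility lemma of Gromov and B\"ar--Hanke \cite{Gr,BH}. The first step of Lemma \ref{l6} is a localized form of the genericity theorem of \cite{BJP}.

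\section{Geodesics under perturbations of the metric}

Fix an auxiliary Riemannian metric $h$ on $M$, with unit tangent bundle $SM$. Norms, {\it lengths} and {\it speeds} refer to $h$ unless otherwise stated. We write $g\prec g'$ if every $g$-causal vector is $g'$-timelike. Besides the Avez--Seifert theorem, two facts on a globally hyperbolic metric $g$ will be used:
\begin{itemize}
\item $g=-\beta\,dt^2+g_t$ on $M=\R\times M_0$, where the slices are Cauchy hypersurfaces \cite{BS}.
\item Some $g'\succ g$ is globally hyperbolic, and if $q\notin J^+(p)$ then this also holds for some $g'\succ g$ \cite[Theorems 2.6 and 4.1]{BM}.
\end{itemize}
Fix also a smooth odd nondecreasing function $S$ on $\R$ with $S'(0)>0$ and $S=1$ on $[1,\infty)$.

\begin{lemma}\label{l1}
(i) Minkowski spacetime has an escape function. So does any metric $-\beta\,dt^2+g_t$ with $\partial_tg_t$ positive definite.

(ii) Given $-\beta\,dt^2+g_t$ on $\R\times M_0$, there is a function $\varphi$ such that $\partial_t(e^{2\varphi}g_t)$ is positive definite and every $e^{2\varphi}g_t$ is complete.
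\end{lemma}

{\it Proof.} (i) In both cases there is a function $f$ with ${\rm Hess}\,f(X,X)<0$ for all $X\neq0$ such that $df(X)=0$. Take minus the squared Euclidean norm in the first case, and $f=t$ in the second.

Let ${\cal X}$ be the vector field on $SM$ whose orbits are the geodesics parametrized by length, and put $\omega(X)=df(X)$. Then ${\cal X}\omega<0$ where $\omega=0$. By a partition of unity, choose a positive function $\epsilon$ on $M$, with $\epsilon$ and $|d\epsilon|$ so small that ${\cal X}\omega+|d\epsilon|<0$ wherever $|\omega|\leq\epsilon$. For $L=-e^{-f}S(\omega/\epsilon)$ we get
\[
e^f{\cal X}L=\omega\,S(\omega/\epsilon)-\epsilon^{-1}S'(\omega/\epsilon)\big({\cal X}\omega-(\omega/\epsilon){\cal X}\epsilon\big).
\]
Both summands are nonnegative. The first is positive if $\omega\neq0$, and the second if $\omega=0$.

(ii) Choose $\varphi_1$ with $\partial_t\varphi_1$ so large that $\partial_t(e^{2\varphi_1}g_t)>0$. Take a complete metric $g_R$ and a proper function $\varrho\geq0$ on $M_0$. Choose $\varphi_0$ on $M_0$ so large that $e^{2\varphi_0+2\varphi_1}g_t\geq g_R$ at $x$ whenever $|t|\leq\varrho(x)$. Then $\varphi=\varphi_0+\varphi_1$ works. $\diamondsuit$

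\medskip

Until the end of Section 4, $g_0$ and $E$ are as in Theorem \ref{t2}, and $L$ is an escape function of $g_0$. Fix a globally hyperbolic $\hat g\succ g_0$ for which $E$ is still acausal. A {\it connecting geodesic} of a metric $g\prec\hat g$ is a nonconstant geodesic $[0,1]\to M$ with both ends in $E$; it is necessarily spacelike. It is {\it nondegenerate} if its ends are not conjugate, and {\it primitive} if it does not meet $E$ at an interior time. A compact set is {\it free} if it contains no connecting geodesic.

\begin{definition}{\rm
A metric $g\prec\hat g$ is {\it admissible} if there is a compact set $A$ such that:

(a) $g=g_0$ outside $A$;

(b) the geodesic segments contained in $A$ have bounded length;

(c) $L(c'(s_1))<L(c'(s_2))$ whenever $c$ is a nonconstant geodesic, $s_1<s_2$ and $c(s_1),c(s_2)\notin A$.}
\end{definition}

The metric $g_0$ is admissible, with $A=\emptyset$.

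\begin{lemma}\label{l2}
For an admissible metric, the geodesic segments contained in any given compact set have bounded length.
\end{lemma}

{\it Proof.} Otherwise the flow of ${\cal X}$ has a nonempty compact invariant set, and hence a recurrent orbit. By (b), this orbit contains a vector $X$ based outside $A$. Along a sequence of later times it converges to $X$. By (c), the values of $L$ at these times eventually increase and exceed $L(X)$, which is impossible. $\diamondsuit$

\begin{definition}{\rm
Let $g_j$ be metrics which agree with $g$ outside a compact set $B$, converge to $g$ in $C^0$, and are bounded in $C^1$. The sequence is {\it negligible} if there is a constant $C_0$ with the following property. For each $\Lambda$ there are numbers $\epsilon_j\to0$ such that, for large $j$, every $g_j$-geodesic $c:[0,1]\to M$ of speed at most $\Lambda$ has a smooth {\it companion} $\tilde c:[0,1]\to M$ satisfying
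\begin{gather*}
\tilde c(s)=c(s)\ \hbox{ unless both points lie in }B,\\
C_0^{-1}|c'|\leq|\tilde c'|\leq C_0|c'|,\qquad\int_0^1|D\tilde c'/ds|\,ds\leq\epsilon_j .
\end{gather*}
Here $D$ is the covariant derivative of $g$.}
\end{definition}

If $g_j\to g$ in $C^1$, one can take $\tilde c=c$. In general, the Christoffel symbols of the $g_j$ are uniformly bounded on compact sets. Thus, for $g_j$-geodesics $c_j:[0,1]\to M$ in a compact set, a bound on the lengths gives a bound on the speeds, and then a subsequence of the companions converges in $C^1$ to a $g$-geodesic. For the same reason there are no short geodesic loops at $E$, so the lengths of connecting geodesics have a positive lower bound.

\begin{lemma}\label{l3}
Let $g$ be admissible and $(g_j)$ negligible.

(i) Given a compact set $K$, the $g_j$-geodesic segments in $K$ have bounded length, uniformly for large $j$.

(ii) $g_j$ is admissible for large $j$.
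\end{lemma}

{\it Proof.} (i) Let $\Lambda_0$ bound the lengths of the $g$-geodesic segments in $K\cup B$. Suppose that infinitely many $g_j$ have a segment in $K$ of length $C_0(\Lambda_0+1)$. A limit of their companions is a $g$-geodesic in $K\cup B$ of length at least $\Lambda_0+1$, a contradiction.

(ii) Let $A'$ be a compact neighborhood of $A\cup B$. Conditions (a) and (b) hold for $g_j$ and $A'$. Call {\it crossing} a $g_j$-geodesic segment in $A'$ which meets $A\cup B$ and has its ends on $\partial A'$. The lengths of the crossings are bounded above and away from zero.

For large $j$, $L$ is greater at the end of each crossing than at its start. If not, a limit of companions would be a nonconstant $g$-geodesic violating (c), because a crossing and its companion have the same end velocities. Finally, a $g_j$-geodesic segment with ends outside $A'$ is a finite concatenation of crossings and $g_0$-geodesics. This gives (c). $\diamondsuit$

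\medskip

By Lemma \ref{l2}, the connecting geodesics of an admissible metric in a compact set form a compact family. If they are nondegenerate, they are finite in number.

\begin{lemma}\label{l4}
Let $g$ be admissible, and assume that its connecting geodesics in a compact set $K$ are nondegenerate. Let $g_j$ agree with $g$ outside a fixed compact set, converge to $g$ in $C^1$, and be bounded in $C^2$. Suppose that these geodesics are also $g_j$-geodesics, and that $g_j\to g$ in $C^2$ near all but finitely many of their points. Then, for large $j$, they are the only connecting $g_j$-geodesics in $K$, and they are nondegenerate for $g_j$.
\end{lemma}

{\it Proof.} Otherwise, by Lemma \ref{l3}, other connecting $g_j$-geodesics $c_j$ converge in $C^1$ to one of them, $\gamma$, and have the same ends. In charts along $\gamma$, the quotient $(c_j-\gamma)/|c_j'(0)-\gamma'(0)|$ solves a linear system. Its coefficients are uniformly bounded, and converge almost everywhere to those of the Jacobi equation. A subsequence therefore converges to a nonzero Jacobi field vanishing at both ends, a contradiction. The same argument, applied to $g_j$-Jacobi fields along $\gamma$, gives nondegeneracy. $\diamondsuit$

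\section{Connecting geodesics in general position}

Write $\J Y=Y''+R(Y,\gamma')\gamma'$ for the Jacobi operator along a geodesic $\gamma$.

\begin{lemma}\label{l5}
Let $\gamma:[0,1]\to M$ be a nonconstant geodesic which passes only once through $\gamma(s_0)$, $0<s_0<1$, and let $U$ be a neighborhood of this point. For a symmetric tensor $k$ with compact support in $U$, let $Y_k$ be the derivative at $\lambda=0$ of the $(g+\lambda k)$-geodesic with initial velocity $\gamma'(0)$. Then the vectors $Y_k(1)$ fill $T_{\gamma(1)}M$.
\end{lemma}

{\it Proof.} Shrinking $U$, take coordinates $x^0,\ldots,x^{m-1}$ in which $\gamma(s)=(s,0,\ldots,0)$. Let $k=2\phi\,(dx^0)^2$, where $\phi=a_0(x^0)+\sum_{i\geq1}a_i(x^0)x^i$ near $\gamma$, and the $a_\mu$ are arbitrary functions supported near $s_0$. Differentiating the Euler--Lagrange equation of the energy in $\lambda$, we obtain, for any field $Z$ along $\gamma$,
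\[
\int g(\J Y_k,Z)=\int\big(Z^\mu\partial_\mu\phi+2\phi\,(Z^0)'\big)=\int\Big(a_0(Z^0)'+\sum_{i\geq1}a_iZ^i\Big).
\]
If $Z$ is a Jacobi field with $Z(1)=0$, the left side equals $-g(Y_k(1),Z'(1))$. So, if $Z'(1)$ is orthogonal to all the $Y_k(1)$, then $Z$ is a constant multiple of $\gamma'$ near $s_0$, and hence everywhere. Thus $Z=0$. $\diamondsuit$

\medskip

Let $\gamma$ be a nondegenerate connecting geodesic, parametrized for the moment by $g$-length. A {\it box} for $\gamma$ is a coordinate domain
\[
W=\{|u|<r,\ -r<v<v_1+r,\ |x|<r,\ |w|<r\},\qquad w\in\R^{m-3},\quad v_1>0,
\]
such that the coordinates extend to a neighborhood of the compact set $\overline W$,
\[
g=\eta:=-2\,du\,dv+dx^2+|dw|^2
\]
there, and $\gamma$ crosses $\overline W$ just once, along the $x$-axis. The point $v=v_1$ of the $v$-axis is the {\it tip} of the box.

For $k\in L^1(-r,r)$, let $Y^k$ be the field along $\gamma$ which vanishes at both ends and solves $\J Y^k=k(x)\partial_v$, the right side being zero outside $W$. Its component $du(Y^k)=-g(Y^k,\partial_v)$ is an affine function of $x$. Moreover, $\int k_1\,du(Y^{k_2})\,dx=-\int g(\J Y^{k_1},Y^{k_2})$ is symmetric in $k_1,k_2$. Therefore
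\begin{equation}\label{green}
du(Y^k)(x)=\int_{-r}^rG(x,\bar x)k(\bar x)\,d\bar x,\qquad G(x,\bar x)=g_{00}+g_{01}(x+\bar x)+g_{11}x\bar x,
\end{equation}
for some constants $g_{00},g_{01},g_{11}$. The box is {\it regular} if $g_{00}g_{11}\neq g_{01}^2$.

\begin{lemma}\label{l6}
Let $g$ be admissible and let $K\subset K'\subset{\rm int}\,K''$ be compact sets. Assume that $K$ is free and that $K=J^+(Z)\cap J^-(Z)$ for some set $Z$, the causal relation being that of $\hat g$. After an arbitrarily $C^1$-small perturbation with compact support in $M\setminus K$, the metric is admissible and has the following properties, where a geodesic is identified with its reverse:

(i) The connecting geodesics in $K''$ are nondegenerate.

(ii) Each one which is contained in $K'$ has a regular box whose tip lies outside $K'$.

(iii) The closures of these boxes are pairwise disjoint and lie in $K''\setminus(K\cup E)$. Each of them meets no connecting geodesic in $K''$ other than its own.
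\end{lemma}

{\it Proof.} We perturb in four steps. Admissibility is preserved by Lemma \ref{l3}, and $K$ stays free because the metric is not changed near it.

{\it Step 1: nondegenerate and primitive geodesics.} A connecting geodesic is not part of a periodic geodesic, by Lemma \ref{l2}. So it has only finitely many multiple points. Since $K$ is free, each of the pieces into which $E$ cuts it contains a simple point outside $K$.

By Lemma \ref{l5} and compactness, there is a finite dimensional family $g_\lambda=g+\sum\lambda_ik_i$, with the $k_i$ compactly supported in $M\setminus K$, whose geodesics $c_{\lambda,X}$ with initial velocity $X$ satisfy the following. If $c_{0,X}$ is a connecting geodesic in $K''$, the map $\lambda\mapsto c_{\lambda,X}(1)$ is a submersion at $0$. If in addition $c_{0,X}(s)\in E$ with $0<s<1$, then so is $\lambda\mapsto(c_{\lambda,X}(s),c_{\lambda,X}(1))$. For the latter, perturb once before and once after time $s$; note that such times $s$ stay away from $0$ and $1$.

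These properties persist for nearby $(\lambda,X,s)$. By Lemma \ref{l3}, this covers all the connecting $g_\lambda$-geodesics in $K''$ when $\lambda$ is small. By Sard's theorem, for almost every small $\lambda$ the two maps, now regarded as functions of $X$ and of $(X,s)$, are transverse to $E$ and to $E\times E$. The first condition gives (i). As $m+1<2m$, the second says that the connecting geodesics in $K''$ are primitive.

{\it Step 2: light rays.} Two different primitive connecting geodesics cannot share an arc, so they meet in finitely many points. Let $\gamma$ be a connecting geodesic in $K'$. It has a simple point $o\notin K\cup E$ which lies on no other connecting geodesic in $K''$.

As $m\geq3$, the geodesic $\gamma$ has both future and past lightlike normals at $o$. Since $o\notin J^+(Z)$ or $o\notin J^-(Z)$, one of the corresponding light rays misses $K$. By Lemma \ref{l2} it leaves $K'$. We obtain an injective lightlike geodesic $\nu:[0,v_1]\to{\rm int}\,K''\setminus K$, orthogonal to $\gamma$ at $\nu(0)=o$, with $\nu(v_1)\notin K'$.

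We treat the geodesics $\gamma$ in turn, and arrange that $\nu$ meets a certain set $\Gamma$ only at $o$. Here $\Gamma$ is the union of $E$, the connecting geodesics in $K''$, and the rays already chosen. For small $v_0>0$, the arc $\nu((0,v_0])$ misses $\Gamma$. Lemma \ref{l5} gives a finite dimensional family of perturbations, supported near $\nu(v_0/2)$ and away from $\Gamma$, such that $\lambda\mapsto\nu_\lambda(v)$ is a submersion at $0$ for all $v\in[v_0,v_1]$. The geodesic $\nu_\lambda$ is still lightlike, as its initial velocity is unchanged. Since $\Gamma$ is a finite union of curves and points and $m>2$, the curve $\nu_\lambda$ meets $\Gamma$ only at $o$ for almost every small $\lambda$. By Lemma \ref{l4}, the connecting geodesics in $K''$ do not change.

{\it Step 3: flattening.} Extend $\nu$ slightly. Take a parallel frame $e_u$, $\nu'$, $e_x$, $e_w$ along it in which $g$ has the matrix of $\eta$, with $e_x$ tangent to $\gamma$ at $o$. In the Fermi coordinates $\exp_{\nu(v)}(ue_u+xe_x+w\cdot e_w)$, the curve $\gamma$ is the $x$-axis and $g-\eta=O(u^2+x^2+|w|^2)$. Put
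\[
g_\epsilon=g+\chi\big((u,x,w)/\epsilon\big)\,\chi_1(v)\,(\eta-g),
\]
where the cutoffs $\chi$ and $\chi_1$ equal $1$ near $0$ and near $[0,v_1]$, respectively. As $\epsilon\to0$, these metrics converge to $g$ in $C^1$ and are bounded in $C^2$.

On the $x$-axis we have $g_{x\mu}=\eta_{x\mu}$ for every coordinate $\mu$, by the Gauss lemma. The geodesic equation then gives $\partial_\mu g_{xx}=0$ there. Both identities pass to $g_\epsilon$, so $\gamma$ is a $g_\epsilon$-geodesic. Lemma \ref{l4} applies, the exceptional points being the points $o$. Fix a small $\epsilon$, and then $r$ so small that the box of size $2r$ lies in the flat region and satisfies (iii). We shall use the box $W$ of size $r$.

{\it Step 4: regularity.} Let $\theta(x)\geq0$ be supported in $r<|x|<2r$, and not identically zero on either side. Let $\phi$ be supported in the larger box, away from $\overline W$, and equal to $\theta(x)v^2/2$ near $\gamma$. For the metric $e^{2\lambda\phi}g$, the curve $\gamma$ is still a geodesic, and its Jacobi operator is $Y\mapsto\J Y-\lambda\nabla_Y\nabla\phi$. Hence
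\[
\frac{d}{d\lambda}\Big|_{\lambda=0}\int\!\!\!\int G(x,\bar x)k(x)k(\bar x)=-\int{\rm Hess}\,\phi\,(Y^k,Y^k)=-\int\theta\,dv(Y^k)^2 .
\]
If this vanishes, then $dv(Y^k)$ vanishes on an interval on each side of $W$. As $dv(Y^k)''=k$, this forces $\int k=\int xk=0$. So the derivative of the $2\times2$ matrix in (\ref{green}) is negative definite, and this matrix is invertible for arbitrarily small $\lambda$. A last application of Lemma \ref{l4} finishes the proof. $\diamondsuit$

\section{Removal of geodesics. The compact case.}

\begin{proposition}\label{p1}
Let $g,K,K'$ be as in Lemma \ref{l6}. There are admissible metrics, arbitrarily $C^0$-close to $g$ and equal to $g$ outside a compact subset of $M\setminus K$, for which $K'$ is free.
\end{proposition}

The proof uses two technical results, Lemmas \ref{l7} and \ref{l8}, which are given at the end of the section.

\medskip

{\it Proof.} Choose a compact neighborhood $K''$ of $K'$, and assume that $g$ satisfies the conclusions of Lemma \ref{l6}. We make the following construction in all the boxes at once. In a box $W$, write $y=(x,w)$ and $z=(v,y)$.

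{\it The metrics.} Take a vector field $\xi(z)\partial_v$ with compact support in
\[
\{-r<v<v_1+r,\ |x|<r/2,\ |w|<r\}
\]
whose time one flow sends $(v_1,0)$ to $(0,0)$. Write its flow as $(v,y)\mapsto(F_\sigma(z),y)$, $0\leq\sigma\leq1$. Define the quadratic form
\[
Q_\sigma=(\partial_vF_\sigma)^{-1}\sum_{a,b}\frac{\partial^2F_\sigma}{\partial z^a\partial z^b}\,dz^a\,dz^b ,
\]
and note that $Q_0=0$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\zeta_j(u)=\zeta\Big(\frac1j\log\frac1{|u|}\Big),\qquad a_j(u)=u\,S(e^{3j}u),\qquad\kappa_j=j^{-1/2},
\]
with $\zeta_j(0)=1$. Thus $\zeta_j=1$ for $|u|\leq e^{-2j}$ and $\zeta_j=0$ for $|u|\geq e^{-j}$. Also $a_j=|u|$ for $|u|\geq e^{-3j}$, and the derivatives $a_j'$ are uniformly bounded.

Let $b(x)$ be the function given by Lemma \ref{l8}, which is supported in $(r/2,r)$. Let $\vartheta(u,v,w)$ be a cutoff supported in $\{|u|,|v|,|w|<r\}$ and equal to $1$ near $0$. Define, in $W$,
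\begin{equation}\label{gj}
g_j=\eta+2P_j,\qquad P_j=u\,Q_{\zeta_j(u)}+\kappa_j\,a_j(u)\,\vartheta\,b(x)\,dx^2 ,
\end{equation}
and put $g_j=g$ outside the boxes. For large $j$, these tensors $P_j$ are supported in the compact set
\[
W_0=\big(\{|u|\leq r/2\}\times{\rm supp}\,\xi\big)\cup{\rm supp}(\vartheta b)\subset W .
\]
The metrics $g_j$ converge to $g$ in $C^0$. They are bounded in $C^1$, because $|u\zeta_j'(u)|\leq C/j$.

{\it The sequence is negligible.} Let $c:[0,1]\to M$ be a $g_j$-geodesic of speed at most $\Lambda$. On each component $I$ of $c^{-1}(W)$, write $c=(u,v,y)$ and define
\begin{equation}\label{comp}
\rho=\sup_I\,(|u|+|u'|),\qquad\sigma=\zeta_j(\rho),\qquad\tilde c=(u,F_\sigma(z),y).
\end{equation}
Outside the boxes put $\tilde c=c$. If $\sigma\neq0$, then $|u|<e^{-j}$ throughout $I$. Hence $\tilde c=c$ whenever $c$ is outside the sets $W_0$, and $\tilde c$ is smooth. The speeds of $c$ and $\tilde c$ are comparable, with a constant depending only on the flows.

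The number of components on which $c$ meets some $W_0$ is bounded in terms of $\Lambda$. So Lemma \ref{l7} gives
\begin{equation}\label{acc}
\int_0^1|D\tilde c'/ds|\,ds\leq C\kappa_j .
\end{equation}
Thus $(g_j)$ is negligible, with $B$ the union of the closed boxes. By Lemma \ref{l3}, $g_j$ is admissible for large $j$.

{\it The set $K'$ becomes free.} Suppose that infinitely many $g_j$ have a connecting geodesic $c_j$ in $K'$. We pass to subsequences freely. By Lemma \ref{l3}, the companions $\tilde c_j$ converge in $C^1$ to a connecting $g$-geodesic $\gamma$ in $K''$, and they have the same ends as $\gamma$.

If $\gamma$ were not contained in $K'$, it would miss the closed boxes. Then $c_j=\tilde c_j$ would leave $K'$ for large $j$. So $\gamma$ lies in $K'$, and it meets exactly one closed box $\overline W$. Rescale the parameter of all these curves so that $\gamma$ has unit $g$-speed; in $W$ we identify the parameter with the coordinate $x$ of $\gamma$. For large $j$, the curve $c_j$ passes once through $W$ and through no other box. Let $u_j,\rho_j,\sigma_j$ be the corresponding data in (\ref{comp}).

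Suppose first that $\sigma_j=1$ for infinitely many $j$. At the time when $\gamma$ is at the origin of the box, $\tilde c_j$ tends to the origin. By the choice of $F_1$, the curve $c_j$ at that time tends to the tip. This is impossible, since the tip lies outside the closed set $K'$.

We may therefore assume that
\begin{equation}\label{rho}
\rho_j>e^{-2j}.
\end{equation}
Represent the curves near $\gamma$ with its endpoints by fields $X$ along $\gamma$ vanishing at both ends, using the exponential map of $h$. The acceleration is then a smooth map from $W^{2,1}$ to $L^1$. Its derivative at $X=0$ is $\J$, which is invertible since $\gamma$ is nondegenerate. By (\ref{acc}), the fields $X_j$ representing $\tilde c_j$ tend to $0$ in $W^{2,1}$, and so $\|X_j\|_{W^{2,1}}\leq C\kappa_j$. In particular $\rho_j\leq C\kappa_j$, and we may assume that $\rho_j/\kappa_j\to\lambda\geq0$.

Take a compact interval in $(r/2,r)$ containing ${\rm supp}\,b$ in its interior. By Lemma \ref{l7}(i), the functions $u_j/\rho_j$ converge there in $C^1$ to an affine function $\alpha\not\equiv0$. By (\ref{rho}), at each point where $\alpha\neq0$ we have $|u_j|>e^{-3j}$ for large $j$, and hence $a_j'(u_j)=\sgn\alpha$. Also $\vartheta=1$ near the $x$-axis. The error in Lemma \ref{l7}(ii) is now $O(1/j)=o(\kappa_j)$ in $L^1$. By dominated convergence,
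\[
\kappa_j^{-1}\,D\tilde c_j'/ds\longrightarrow k\,\partial_v\quad\hbox{in }L^1,\qquad\hbox{where }k=-b\,\sgn\alpha .
\]
It follows that $X_j/\kappa_j\to Y^k$. The $u$ component of this limit is $\lim u_j/\kappa_j=\lambda\alpha$. By (\ref{green}),
\[
\lambda\,\alpha(x)=-\int G(x,\bar x)\,b(\bar x)\,\sgn\alpha(\bar x)\,d\bar x ,
\]
which contradicts Lemma \ref{l8}. Hence $K'$ is free for all large $j$. $\diamondsuit$

\begin{lemma}\label{l7}
Let $c,I,\rho,\sigma,\tilde c$ be as in (\ref{comp}), with $j$ large. There is a constant $C$, depending on $\Lambda$ but not on $j$ or $c$, such that on $I$:

(i) $|u|+|u'|\geq\rho/C$, and $|u''|\leq C\kappa_j\rho$ wherever $x>r/2$;

(ii) $\tilde c''=-\kappa_j\,b(x)\,\partial_u(a_j\vartheta)\,x'^2\,\partial_v+{\cal E}$, where $\int_I|{\cal E}|\,ds\leq C(1/j+\kappa_j\rho)$.
\end{lemma}

{\it Proof.} The Lagrangian is $-u'v'+\frac12|y'|^2+P_j(z',z')$, and $P_j$ does not involve $du$. The Euler--Lagrange equation for $u$ reads
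\begin{equation}\label{v}
v''=-(\partial_uP_j)(z',z').
\end{equation}
Let $\mu$ be $\kappa_j$ plus the characteristic function of $\{|u|\leq e^{-j},\,|x|\leq r/2\}$. The coefficients of $P_j$ satisfy
\[
|P_j|+|\partial_zP_j|\leq C\mu|u|,\qquad|\partial_uP_j|\leq C\mu .
\]
Both $z'$ and $z''$ are bounded. In the Euler--Lagrange equations for $v$ and $y$, a derivative $\partial_uP_j$ occurs only multiplied by $u'$. These equations therefore give
\begin{equation}\label{uy}
|u''|+|y''|\leq C\mu\,(|u|+|u'|).
\end{equation}
Gronwall's inequality now proves (i).

If $\rho=0$, then $u\equiv0$, $y''=0$ and $\zeta_j(u)=\sigma=1$, so (\ref{y}) and (\ref{z}) below are trivial. Suppose $\rho>0$, and put $\alpha=u/\rho$. Then $1/C\leq|\alpha|+|\alpha'|\leq1$ and $|\alpha''|\leq C$. Divide $I$ into a bounded number of intervals on each of which $\alpha'$ varies by at most $1/(4C)$. If one of them contains a point with $|\alpha|\leq1/(2C)$, then $|\alpha'|\geq1/(4C)$ on all of it. Enlarging $C$, we conclude that
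\[
{\rm measure}\,\{s\in I:|\alpha(s)|\leq\epsilon\}\leq C\epsilon\qquad\hbox{for all }\epsilon>0 .
\]
Taking $\epsilon=e^{-j}/\rho$ and using (\ref{uy}), we get
\begin{equation}\label{y}
\int_I(|u''|+|y''|)\leq C(e^{-j}+\kappa_j\rho).
\end{equation}
The same estimate on the measure bounds $\int_I|\log|\alpha||$. Since $\zeta$ is Lipschitz,
\begin{equation}\label{z}
\int_I|\zeta_j(u)-\sigma|\leq\frac Cj\int_I|\log|\alpha||\leq\frac Cj .
\end{equation}

By (\ref{gj}), (\ref{v}), (\ref{z}) and the bound $|u\zeta_j'|\leq C/j$,
\[
v''+Q_\sigma(z',z')=-\kappa_j\,b\,\partial_u(a_j\vartheta)\,x'^2+{\cal E}_1,\qquad\int_I|{\cal E}_1|\leq C/j .
\]
On the other hand, $\sigma$ is constant on $I$, so the definition of $Q_\sigma$ gives
\[
F_\sigma(z)''=\partial_vF_\sigma\cdot\big(v''+Q_\sigma(z',z')\big)+\partial_yF_\sigma\cdot y''.
\]
As $\partial_vF_\sigma=1$ where $b\neq0$, these two identities and (\ref{y}) yield (ii). $\diamondsuit$

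\begin{lemma}\label{l8}
For a regular box there is $b\in C_c^\infty((r/2,r))$ such that the identity
\begin{equation}\label{pin}
\lambda\,\alpha(x)=-\int G(x,\bar x)\,b(\bar x)\,\sgn\alpha(\bar x)\,d\bar x
\end{equation}
has no solution with $\lambda\geq0$ and $\alpha\not\equiv0$ affine.
\end{lemma}

{\it Proof.} Choose distinct $x_1,x_2\in(r/2,r)$ with $G(x_1,x_1)\neq0$, and write $G_{ik}=G(x_i,x_k)$. By regularity, $\Delta=G_{22}-G_{12}^2/G_{11}\neq0$. Choose numbers $b_1,b_2$ with
\[
b_1G_{11}>|b_2G_{12}|,\qquad b_2\Delta>0 .
\]
Let $b=b_1\phi_n(x-x_1)+b_2\phi_n(x-x_2)$, where $\phi_n\geq0$ is a sequence of mollifiers. We claim that this works for large $n$.

Otherwise, normalize the solutions of (\ref{pin}) and pass to a limit. We find $\lambda\geq0$, an affine $\alpha\not\equiv0$ and numbers $s_1,s_2\in[-1,1]$ such that $s_i=\sgn\alpha(x_i)$ whenever $\alpha(x_i)\neq0$, and
\[
\lambda\,\alpha(x_i)=-G_{i1}b_1s_1-G_{i2}b_2s_2,\qquad i=1,2 .
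\]
If $\alpha(x_1)\neq0$, multiplying the first equation by $s_1$ gives $0\leq-b_1G_{11}+|b_2G_{12}|<0$. Hence $\alpha(x_1)=0$ and $\alpha(x_2)\neq0$. Eliminating $s_1$, we obtain $\lambda\alpha(x_2)=-b_2\Delta s_2$. Multiplication by $s_2$ gives $0\leq-b_2\Delta<0$, again a contradiction. $\diamondsuit$

\section{Proof of Theorems \ref{t1} and \ref{t2}}

{\it Proof of Theorem \ref{t2}.} Choose $\varepsilon$ so that every $g'$ with $|g'-g_0|<\varepsilon$ is a Lorentzian metric in the given neighborhood, with $g'\prec\hat g$. For compact $Z$, the set $J^+(Z)\cap J^-(Z)$ of the globally hyperbolic metric $\hat g$ is compact. So $M$ has an exhaustion by sets $K_n$ of this form, with $K_0=\emptyset$ and $K_n\subset{\rm int}\,K_{n+1}$.

Start from $g^{(0)}=g_0$. Proposition \ref{p1} provides inductively admissible metrics $g^{(n)}$ such that
\begin{itemize}
\item $K_n$ is free for $g^{(n)}$;
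\item $g^{(n+1)}=g^{(n)}$ near $K_n$;
\item $|g^{(n+1)}-g^{(n)}|<2^{-n-2}\varepsilon$.
\end{itemize}
The sequence is eventually constant on each compact set. Its limit $g'$ is therefore smooth, and $|g'-g_0|<\varepsilon$. A connecting geodesic of $g'$ would lie in the interior of some $K_n$, where $g'=g^{(n)}$. But $K_n$ is free for $g^{(n)}$. $\diamondsuit$

\medskip

{\it Proof of Theorem \ref{t1}.} Assume (i). All the metrics in a small fine neighborhood of $g$ are globally hyperbolic, and a fixed timelike curve between $p$ and $q$ is timelike for all of them. Both properties are conformally invariant, so (ii) follows from the Avez--Seifert theorem.

Assume that (i) fails, and let ${\cal U}$ be an open fine neighborhood of $g$. Write $g=-\beta\,dt^2+g_t$. Choose $0<\beta_1<\beta$ so close to $\beta$ that $g_1=-\beta_1dt^2+g_t$ belongs to ${\cal U}$. As $g_1\prec g$, the metric $g_1$ is globally hyperbolic and $E=\{p,q\}$ is acausal for it.

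By Lemma \ref{l1}, some $g_0=e^{2\varphi}g_1$ has an escape function and complete slices. Consider the metrics $g'\in e^{2\varphi}{\cal U}$ such that $g'\prec g$ and $g'>\frac12g_0$ on the slices. They form a fine neighborhood of $g_0$, and for each of them the slices are complete spacelike Cauchy hypersurfaces. By Theorem \ref{t2}, one of them has no geodesic joining $p$ and $q$. $\diamondsuit$

\section{A complete example and applications.}

The metric of Theorem \ref{t3} refocuses geodesics along the hyperplane $u=0$, much as de Sitter spacetime does, but it has the light cones of Minkowski spacetime.

\medskip

{\it Proof of Theorem \ref{t3}.} Write the metric as $(1+2V)\eta$, and note that $|V|\leq\pi\delta$. Let $c$ be a geodesic with affine parameter $s$ and causal character $\epsilon\in\{0,\pm1\}$, of unit speed for this metric if $\epsilon\neq0$. In the parameter $\tau$ given by $ds=(1+2V)\,d\tau$, it satisfies $\eta(c',c')=\epsilon(1+2V)$ and
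\begin{equation}\label{ode}
u''=-\epsilon\,a\,u,\qquad v''=-\epsilon\Big(a\,v+\frac\delta{1+u^2}\Big),\qquad y''=0,
\end{equation}
where $a=(1+(uv/\delta)^2)^{-1}\in(0,1]$. The right sides grow at most linearly, so the solutions exist for all $\tau$. As $1+2V$ has a positive lower bound, the metric is geodesically complete.

Suppose that $c:[0,T]\to\R^m$ joins the two given points. They are causally unrelated, so $\epsilon=1$. The functions $u,v$ vanish at both ends, and
\begin{equation}\label{en}
\pi^2/T^2=|y'|^2=1+2V+2u'v'.
\end{equation}
Integrating by parts and using $|a\,uv|\leq\delta/2$,
\[
\int_0^T2u'v'=\int_0^T\Big(2a\,uv+\frac{\delta u}{1+u^2}\Big)\geq-\frac32\,\delta\,T .
\]
Thus $\pi^2/T^2\geq1-(2\pi+\frac32)\delta>\frac14$, that is, $T<2\pi$.

By Sturm's comparison theorem, the zeros of a nontrivial solution of $u''+au=0$ are at least $\pi$ apart. So $u$ does not change sign on $[0,T]$. But (\ref{ode}) gives
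\[
0=\big[uv'-vu'\big]_0^T=-\delta\int_0^T\frac u{1+u^2},
\]
and hence $u\equiv0$. Then $V=0$ and $a=1$ along $c$, and (\ref{en}) gives $T=\pi$. Therefore $v''+v=-\delta$ with $v(0)=v(\pi)=0$. Multiplying by $\sin\tau$ and integrating, we obtain $0=-2\delta$, a contradiction. $\diamondsuit$

\medskip

The conformal factor above tends uniformly to $1$ as $\delta\to0$, and the slices of the usual time function are complete. So this example already answers the question in \cite{Sa} for $M_0=\R^{m-1}$, even under geodesic completeness. Theorem \ref{t2} gives the answer for every topology.

\begin{corollary}\label{c1}
(i) In dimension $m\geq3$, Minkowski spacetime is a fine $C^0$ limit of metrics which are not geodesically connected. The same holds for every multiwarped spacetime with complete fibers and $f_i'>0$ for all $i$.

(ii) For every manifold $M_0$ of dimension at least two, compact or not, there is a Lorentzian metric on $\R\times M_0$ which has complete spacelike Cauchy slices and no horizons, and is not geodesically connected.
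\end{corollary}

{\it Proof.} For (i), combine Lemma \ref{l1}(i) and Theorem \ref{t2}, taking two points in the same slice. For (ii), let $g_R$ be a complete metric on $M_0$ and apply (i) to $-dt^2+(2+\tanh t)^2g_R$. Every sufficiently close metric $g'$ has complete spacelike slices and satisfies
\[
-dt^2+16\,g_R\ \prec\ g'\ \prec\ -4\,dt^2+g_R .
\]
The first relation excludes horizons, and the second makes the slices Cauchy. $\diamondsuit$

\medskip

The warped metric in this proof is geodesically connected by \cite[Theorem 1]{FS}. So the multiwarped structure cannot be dropped from that theorem, even for metrics arbitrarily close to one it covers.

\begin{remark}{\rm
Both the dimension and the topology in Theorem \ref{t2} are optimal. In the Minkowski plane, the metric $-\eta$ is also globally hyperbolic, so spacelike separated points are joined by a geodesic for all nearby metrics. In any dimension, a nondegenerate connecting geodesic survives $C^1$-small perturbations. Indeed, these change the exponential map uniformly little near its initial velocity, where the Brouwer degree is $\pm1$.}
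\end{remark}

\begin{remark}{\rm
Two questions are not settled here. Theorem \ref{t1} changes the light cones by an arbitrarily small amount, and we do not know whether they can always be kept fixed, as they are in Theorem \ref{t3}. Nor do we know whether Corollary \ref{c1}(ii) can be achieved with a geodesically complete metric when $M_0$ is compact.}
\end{remark}

\end{document}
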